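\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathfrak e}
\newcommand{\w}{\mathfrak w}
\newcommand{\En}{\mathbb{En}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Lie}{\operatorname{Lie}}

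\begin{document}

\title{Semigenerated Carnot algebras of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Carnot group is semigenerated when its only sets with constant intrinsic normal are the vertical half-spaces. Le Donne and Moisala proved that in step at most 3 the only obstruction to this property is a quotient of Engel type, and they left open whether the same holds in higher step. We prove that it holds in every step. In particular, semigeneration is decided by the first three layers, and we express it as a condition on brackets of length three. The proof applies a Liouville property for nonnegative polynomials on the edge of the semigroup generated by a horizontal half-space. As an application, sets of locally finite perimeter have intrinsically $C^1$-rectifiable reduced boundary in every Carnot group without Engel-type quotients.
\end{abstract}

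\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The blow-ups of a set of finite perimeter in a Carnot group have constant intrinsic normal at almost every boundary point. When all sets with constant normal are vertical half-spaces, De Giorgi's rectifiability theorem carries over to the group. Franchi, Serapioni and Serra Cassano \cite{FSSC} established this in step 2, and they found in the Engel group a set with constant normal that is not a half-space. Marchi \cite{Mar} extended their positive result to the groups of type $(\star)$. Weaker conclusions, valid in all Carnot groups, are proved in \cite{AKL,DLMV}.

Bellettini and Le Donne turned the classification problem into a question about semigroups. Let $G$ be a Carnot group with stratified Lie algebra $\g=V_1\oplus\dots\oplus V_s$. A \emph{horizontal half-space} is a set $W=\{\lambda\ge0\}\subseteq V_1$, where $\lambda\in V_1^*$ is nonzero, and we write $\partial W=\ker\lambda$. The left translates of the sets $\exp(W\oplus[\g,\g])$ are the \emph{vertical half-spaces}. By \cite[Corollary 2.31]{BL}, all sets with constant normal in $G$ are vertical half-spaces, up to null sets, exactly when $\g$ has the following property, named in \cite{LM}.

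\begin{defn}
For a horizontal half-space $W$, let $\bar S_W$ be the smallest closed subsemigroup of $G$ containing $\exp(W)$. One calls $W$ \emph{semigenerating} if $[G,G]\subseteq\bar S_W$. The algebra $\g$ is \emph{semigenerated} if all its horizontal half-spaces are semigenerating.
\end{defn}

Le Donne and Moisala \cite[Theorem 1.2]{LM} proved that an algebra of step at most 3 fails to be semigenerated precisely when it maps onto a member of an explicit family, the Engel-type algebras. In higher step they obtained sufficient conditions, the main one being called type $(\Diamond)$, and they left open whether their characterization remains valid. We are not aware of later progress on this question. The stronger requirement that every hyperplane of $V_1$ generate a subalgebra containing $[\g,\g]$ has since been studied in \cite{LNPV}. Our main result removes the restriction on the step.

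\begin{thm}\label{thm:main}
A stratified Lie algebra of any step is semigenerated if and only if none of its quotients is an Engel-type algebra (see Definition~\ref{def:Engel}).
\end{thm}

\begin{defn}[\cite{LM}]\label{def:Engel}
For $n\ge1$, the \emph{Engel-type algebra} $\En^n$ has layers
\[
\Span\{\sX,\sY_1,\dots,\sY_n\},\qquad \Span\{\sT_1,\dots,\sT_n\},\qquad \R\sZ .
\]
Up to antisymmetry, the nonzero brackets of these basis vectors are $[\sY_i,\sX]=\sT_i$ and $[\sY_i,\sT_i]=\sZ$. We denote by $W_n$ the horizontal half-space $\R_{\ge0}\sX+\Span\{\sY_1,\dots,\sY_n\}$.
\end{defn}

Engel-type algebras have one-dimensional center, that is, they are \emph{trimmed} in the terminology of \cite{LM}. So Theorem~\ref{thm:main} also confirms the expectation, stated in \cite[Section 2]{LM}, that a non-semigenerated algebra always has a trimmed non-semigenerated quotient.

The authors of \cite{LM} also raise the problem of describing the absence of Engel-type quotients in more concrete terms. The next condition does so with brackets of length three. For a hyperplane $H$ of $V_1$ and a subspace $K\subseteq H$, we put
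\[
J(H,K)=[H,H]+[V_1,K]\subseteq V_2 .
\]

\begin{defn}\label{def:Delta}
We say that $\g$ is \emph{of type $(\Delta)$} if, for every hyperplane $H\subseteq V_1$, every $X\in V_1\setminus H$ and every subspace $K\subsetneq H$, there are $Y_1,\dots,Y_r\in H$, not all in $K$, such that
\begin{equation}\label{eq:Delta}
\ad_{Y_1}^2X+\dots+\ad_{Y_r}^2X\in[V_1,J(H,K)].
\end{equation}
\end{defn}

\begin{thm}\label{thm:Delta}
For a stratified Lie algebra $\g$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\g$ is semigenerated;
\item $\g$ is of type $(\Delta)$;
\item $\g/\g^{(4)}$ is semigenerated, where $\g^{(4)}=V_4\oplus\dots\oplus V_s$.
\end{enumerate}
\end{thm}

We deduce both theorems from a statement about a single half-space. The \emph{edge} of $W$ is the subalgebra $\e_W=\{U\in\g:\exp(\R U)\subseteq\bar S_W\}$. A \emph{Carnot quotient map} is a surjective homomorphism of stratified Lie algebras that preserves the layers.

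\begin{thm}\label{thm:edge}
Let $W$ be a horizontal half-space in a stratified Lie algebra $\g$, and let $n$ be the codimension of $\e_W\cap V_2$ in $V_2$.
\begin{enumerate}[\rm(i)]
\item If $n\ge1$, there is a Carnot quotient map $\pi\colon\g\to\En^n$ with $\pi(W)=W_n$ and $\ker\pi\cap V_2=\e_W\cap V_2$.
\item If $m>n$, no Carnot quotient map $\g\to\En^m$ sends $W$ onto $W_m$.
\item If $n=0$ and $W$ is not semigenerating, there is a Carnot quotient map $\pi\colon\g\to\En^1$ with $\pi(\partial W)=\R\sX$.
\end{enumerate}
\end{thm}

Case (iii) does occur. In fact, no fixed number of layers decides whether one given half-space is semigenerating (Example~\ref{ex:chain}), and we do not classify the semigenerating half-spaces of a non-semigenerated algebra.

By \cite[Corollary 1.6]{LM}, which rests on \cite{FSSC,BL}, semigeneration implies that every set of locally finite perimeter has intrinsically $C^1$-rectifiable reduced boundary. Hence Theorem~\ref{thm:main} has the following consequence.

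\begin{cor}
Let $G$ be a Carnot group of any step whose Lie algebra has no Engel-type quotient. Then every set of locally finite perimeter in $G$ has intrinsically $C^1$-rectifiable reduced boundary.
\end{cor}

Our proof does not use the step-3 theorem, but it keeps the framework of wedges and edges from \cite{HN,BL,LM}. The basic lemma of \cite{LM} says that $[Y,X]\in\e_W$ whenever $X\in W$ and both $Y$ and $\ad_Y^2X$ are in $\e_W$. We show that it is enough to have in $\e_W$ a \emph{sum} $\sum_i\ad_{Y_i}^2X+[A,X]$. Such a relation says that certain nonnegative polynomials on a subgroup of $\exp(\e_W)$ are annihilated by $\sum_iY_i^2+A$, and a Liouville property forces them to be constant. If there are too few relations of this kind, a separation argument in $V_3$ produces an Engel-type quotient.

Related ideas appear in control theory. Agrachev \cite{Agr} describes the admissible directions of a universal control-affine system through the convex hull of an adjoint orbit, which is dual to a cone of nonnegative polynomials. Beauchard and Pozzoli \cite{BP} prove small-time controllability when each bracket $\ad^2_{\ad_X^jY_i}X$ in a suitable family is separately a reachable direction. Liouville theorems for homogeneous operators $\sum_iY_i^2+A$ are well known, see \cite{KL}, and we claim no novelty for the one we use.

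The paper is organized as follows. Section~\ref{sec:prelim} recalls the properties of the edge and gives an elementary proof of the Liouville property. In Section~\ref{sec:criteria} we derive criteria for brackets to lie in the edge. Section~\ref{sec:examples} contains examples, among them semigenerated algebras of every step at least 4 that are not of type $(\Diamond)$. In Section~\ref{sec:Engel} we construct the Engel-type quotients and prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\g$ is a stratified Lie algebra of step $s$, with $V_j=\{0\}$ for $j>s$, and $G$ is its simply connected Lie group, with identity $1_G$. The bracket of two subspaces is the span of the brackets of their elements, and $\Lie(E)$ is the subalgebra generated by a set $E$. The dilation $\delta_\tau$, $\tau>0$, is the automorphism of $\g$ that acts as $\tau^j$ on $V_j$; we use the same symbol on $G$. A subspace is \emph{homogeneous} if it is invariant under dilations or, equivalently, if it is the sum of its intersections with the layers. Elements of $\g$ act on functions as left-invariant vector fields: $Bf(g)=\frac{d}{dt}f(g\exp(tB))|_{t=0}$.

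\begin{remark}\label{rmk:graded}
If a stratified algebra $\mathfrak q$ is a quotient of $\g$, then there is a Carnot quotient map $\g\to\mathfrak q$. Indeed, a surjective homomorphism maps each term of the lower central series of $\g$ onto the corresponding term for $\mathfrak q$. It therefore induces a layer-preserving surjection between the associated graded algebras, which are isomorphic to $\g$ and $\mathfrak q$.
\end{remark}

\subsection{Lemmata on wedges and edges}

The \emph{wedge} of a horizontal half-space $W$ is
\[
\w_W=\{U\in\g:\exp(tU)\in\bar S_W\text{ for all }t\ge0\},
\]
so that $\e_W=\w_W\cap(-\w_W)$. The next facts are known, see \cite{HN} and \cite[Section 2]{LM}. We recall their short proofs.

\begin{lemma}\label{lem:wedge}
Let $W$ be a horizontal half-space in $\g$.
\begin{enumerate}[\rm(1)]
\item The set $\w_W$ is a closed convex cone containing $W$.
\item Both $\w_W$ and $\e_W$ are invariant under $\Ad_g$ for every $g\in\exp(\e_W)$.
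\item The set $\e_W$ is a homogeneous subalgebra, and $\e_W\cap V_1=\partial W$.
\item The half-space $W$ is semigenerating if and only if $[\g,\g]\subseteq\e_W$.
\item If a Carnot quotient map $\pi$ sends $W$ onto a horizontal half-space $W'$, then $\pi(\e_W)\subseteq\e_{W'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\w_W$ is a closed cone containing $W$. It is stable under sums because
\[
\exp(U+U')=\lim_{N\to\infty}\big(\exp(U/N)\exp(U'/N)\big)^N .
\]
This gives (1), and it shows that $\e_W$ is a vector space. If $g\in\exp(\e_W)$, then $g^{\pm1}\in\bar S_W$, so $g\bar S_Wg^{-1}=\bar S_W$. This gives (2).

Differentiating the curve $t\mapsto\Ad_{\exp(tB)}B'\in\e_W$, for $B,B'\in\e_W$, we see that $\e_W$ is a subalgebra. It is homogeneous because $\delta_\tau\bar S_W=\bar S_W$. The functional $\lambda$ defining $W$ induces a homomorphism $G\to\R$ that is nonnegative on $\bar S_W$. Hence $\e_W\cap V_1=\partial W$, and (3) is proved.

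Point (4) holds because $[G,G]=\exp([\g,\g])$. For (5), the group homomorphism induced by $\pi$ is continuous, so it maps $\bar S_W$ into $\bar S_{W'}$.
\end{proof}

Let $\w_W^*$ be the set of linear functionals on $\g$ that are nonnegative on $\w_W$. A closed convex cone is the dual of its dual cone, so
\begin{equation}\label{eq:dual}
\e_W=\{U\in\g:\phi(U)=0\text{ for all }\phi\in\w_W^*\}.
\end{equation}

\subsection{A lemma on nonnegative polynomials}

Let $\m$ be a homogeneous subalgebra of $\g$ and let $M=\exp(\m)$. A \emph{polynomial} on $M$ is a function $f$ such that $f\circ\exp$ is a polynomial on $\m$. It is \emph{homogeneous of degree $d$} if $f\circ\delta_\tau=\tau^df$ for all $\tau>0$. The homogeneous polynomials of degree at most $d$ span a finite-dimensional space $\mathcal P_d$, and every polynomial lies in one of these spaces.

A vector field $B\in\m\cap V_j$ maps homogeneous polynomials of degree $d$ to homogeneous polynomials of degree $d-j$, which vanish if $d<j$. Hence every $B\in\m$ acts nilpotently on $\mathcal P_d$, and Taylor's formula reads
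\begin{equation}\label{eq:Taylor}
f(g\exp B)=(e^Bf)(g)=\sum_{j\ge0}\frac1{j!}(B^jf)(g).
\end{equation}

The next lemma is a simple case of a one-sided Liouville theorem, compare \cite{KL}. We include a proof, in which an algebraic argument replaces the strong maximum principle of \cite{Bon}.

\begin{lemma}\label{lem:Liouville}
Let $k,r\ge1$, let $Y_1,\dots,Y_r\in V_k$ and $A\in V_{2k}$, and put
\[
\m=\Lie(\{Y_1,\dots,Y_r,A\}),\qquad L=Y_1^2+\dots+Y_r^2+A .
\]
If $f$ is a polynomial on $M=\exp(\m)$ with $f\ge0$ and $Lf=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
The operator $L$ lowers the degree by $2k$. Thus, for every polynomial $h$, the series $e^{tL}h$ is a finite sum, and we may define
\[
\mu_t(h)=(e^{tL}h)(1_G),\qquad t\ge0 .
\]
We have $\mu_0(h)=h(1_G)$ and $\frac d{dt}\mu_t(h)=\mu_t(Lh)$.

We first claim that
\begin{equation}\label{eq:positive}
h\ge0\quad\Longrightarrow\quad\mu_t(h)\ge0\ \text{ for all }t\ge0 .
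\end{equation}
Choose $d$ with $h\in\mathcal P_d$, and consider on $\mathcal P_d$ the operators
\[
Q_\varepsilon=\frac1{2r}\sum_{i=1}^r\Big(e^{\varepsilon\sqrt{2r}\,Y_i+\varepsilon^2A}+e^{-\varepsilon\sqrt{2r}\,Y_i+\varepsilon^2A}\Big)=\mathrm{Id}+\varepsilon^2L+O(\varepsilon^3).
\]
By \eqref{eq:Taylor}, each $Q_\varepsilon$ is an average of right translations, so it preserves nonnegativity. As $\mathcal P_d$ has finite dimension, $(Q_{\sqrt{t/N}})^N\to e^{tL}$ when $N\to\infty$. This proves \eqref{eq:positive}.

Let $I$ be the set of polynomials $h$ such that $\mu_t(h^2)=0$ for all $t\ge0$. We claim that
\begin{equation}\label{eq:I}
I=\{0\}.
\end{equation}
By \eqref{eq:positive}, the bilinear form $(h,p)\mapsto\mu_t(hp)$ is positive semidefinite. By the Cauchy--Schwarz inequality, $h\in I$ if and only if $\mu_t(hp)=0$ for all polynomials $p$ and all $t\ge0$. In particular, $I$ is a vector space. Let $h\in I$. Differentiating the identity $\mu_t(hp)=0$ in $t$, we get
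\[
0=\mu_t(L(hp))=\mu_t(p\,Lh)+\mu_t(h\,Lp)+2\sum_{i=1}^r\mu_t\big((Y_ih)(Y_ip)\big).
\]
The term $\mu_t(h\,Lp)$ vanishes because $h\in I$. For $p=h$ the term $\mu_t(p\,Lh)$ vanishes too, and we obtain $Y_ih\in I$ for every $i$. Consequently the last sum vanishes for every $p$, which gives $Lh\in I$. Then also $Ah=Lh-\sum_iY_i^2h\in I$.

We have shown that $I$ is invariant under the generators of $\m$, hence under all of $\m$. Taking $t=0$ in the definition of $I$, we see that its elements vanish at $1_G$. By \eqref{eq:Taylor}, for $h\in I$ and $B\in\m$ we have $h(\exp B)=\sum_j(B^jh)(1_G)/j!=0$. This proves \eqref{eq:I}.

Suppose now that $f$ is not constant. Let $h\ne0$ be its homogeneous component of highest degree $d\ge1$. Then $h=\lim_{\tau\to\infty}\tau^{-d}f\circ\delta_\tau$ is nonnegative, and $h(1_G)=0$. Moreover $Lh=0$, because $Lh$ is a homogeneous component of $Lf$. Therefore $\mu_t(h)=h(1_G)=0$ for all $t$. For $\varepsilon>0$ we have
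\[
\varepsilon h^3-h^2+\frac h{4\varepsilon}=\varepsilon h\Big(h-\frac1{2\varepsilon}\Big)^2\ge0 ,
\]
so \eqref{eq:positive} gives $0\le\mu_t(h^2)\le\varepsilon\mu_t(h^3)$. Letting $\varepsilon\to0$ we find $h\in I$, which contradicts \eqref{eq:I}.
\end{proof}

\section{Criteria for semigeneration}\label{sec:criteria}

In this section $W$ is a horizontal half-space of $\g$, and we abbreviate $H=\partial W$, $\w=\w_W$ and $\e=\e_W$. We fix $X\in W\setminus H$. Since $V_1=H\oplus\R X$, we have
\begin{equation}\label{eq:V2}
V_2=[H,H]+[H,X].
\end{equation}
Proposition~\ref{prop:key} is the main step of the paper. Corollary~\ref{cor:K} applies it to the second layer of $\e$, and Lemma~\ref{lem:generate} passes from the second layer to all of $[\g,\g]$.

\subsection{Sums of squares in the edge}

For $r=1$ and $A=0$, the following result is contained in the lemma of \cite[Section 2.1]{LM} mentioned in the introduction.

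\begin{prop}\label{prop:key}
Let $k,r\ge1$, let $Y_1,\dots,Y_r\in\e\cap V_k$ and $A\in\e\cap V_{2k}$, and assume that
\[
\sum_{i=1}^r\ad_{Y_i}^2X+[A,X]\in\e .
\]
Then $[Y_i,X]\in\e$ for every $i$, and $[A,X]\in\e$.
\end{prop}

\begin{proof}
Let $\m$, $M$ and $L$ be as in Lemma~\ref{lem:Liouville}. Since $\e$ is a subalgebra, $M\subseteq\exp(\e)$. Fix $\phi\in\w^*$. For $U\in\g$ define a polynomial on $M$ by
\[
f_U(g)=\phi(\Ad_gU).
\]
By Lemma~\ref{lem:wedge}(2) and \eqref{eq:dual}, we have $f_U\ge0$ if $U\in\w$, and $f_U=0$ if $U\in\e$. Moreover, for $B\in\m$,
\[
Bf_U(g)=\frac d{dt}\Big|_{t=0}\phi\big(\Ad_g\Ad_{\exp(tB)}U\big)=f_{[B,U]}(g).
\]
Hence $Lf_X=f_U$ with $U=\sum_i\ad_{Y_i}^2X+[A,X]\in\e$. So $f_X\ge0$ and $Lf_X=0$, and $f_X$ is constant by Lemma~\ref{lem:Liouville}. It follows that $\phi([B,X])=Bf_X(1_G)=0$ for every $B\in\m$. Since $\phi\in\w^*$ was arbitrary, \eqref{eq:dual} gives $[\m,X]\subseteq\e$.
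\end{proof}

\begin{cor}\label{cor:K}
Let $K=\{Y\in H:[Y,X]\in\e\}$. Then:
\begin{enumerate}[\rm(1)]
\item $\e\cap V_2=J(H,K)$, and the codimension of this space in $V_2$ is $\dim(H/K)$;
\item if $Y_1,\dots,Y_r\in H$ satisfy \eqref{eq:Delta}, then they all belong to $K$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $[H,H]\subseteq\e$. By \eqref{eq:V2}, the map $H\to V_2/(\e\cap V_2)$ induced by $Y\mapsto[Y,X]$ is surjective. Its kernel is $K$, which gives the codimension. For the same reason $\e\cap V_2=[H,H]+[K,X]$, and this space equals $J(H,K)$.

For (2), write $J=J(H,K)$. Every element of $[V_1,J]$ is the sum of an element of $[H,J]\subseteq\e$ and of an element $[X,A]$ with $A\in J=\e\cap V_2$. So \eqref{eq:Delta} yields $A\in\e\cap V_2$ such that $\sum_i\ad_{Y_i}^2X+[A,X]\in\e$. We conclude by Proposition~\ref{prop:key} with $k=1$.
\end{proof}

\subsection{From the second layer to the derived algebra}

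\begin{lemma}\label{lem:generate}
If $V_2\subseteq\e$ and $[H,V_2]=V_3$, then $W$ is semigenerating.
\end{lemma}

\begin{proof}
Let $\mathfrak a=\Lie(H\cup V_2)$, which is contained in $\e$ and contains $V_3$. The derivation $\ad_X$ maps the generators of $\mathfrak a$ into $V_2+V_3\subseteq\mathfrak a$, so it preserves $\mathfrak a$. Thus $\R X+\mathfrak a$ is a subalgebra whose derived algebra lies in $\mathfrak a$. This subalgebra contains $V_1$, so it equals $\g$. Hence $[\g,\g]\subseteq\mathfrak a\subseteq\e$, and Lemma~\ref{lem:wedge}(4) applies.
\end{proof}

\section{Some examples in high step}\label{sec:examples}

This section is not needed for the proofs of the theorems. Recall from \cite[Definition 1.4]{LM} that $\g$ is \emph{of type $(\Diamond)$} if every subalgebra $\h$ that meets $V_1$ in a hyperplane contains, for some basis $(X_i)$ of $V_1$, all the vectors
\begin{equation}\label{eq:diamond}
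\ad_{X_i}^2X_j\qquad\text{and}\qquad\ad^2_{\ad_{X_i}^kX_j}X_i\quad(k\ge2).
\end{equation}
The first example shows that in every step at least 4 there are semigenerated algebras that are neither products nor of type $(\Diamond)$. The second shows that Theorem~\ref{thm:Delta}(c) has no analogue for a single half-space.

\begin{example}\label{ex:harmonic}
Let $P\neq0$ be a homogeneous polynomial of degree $d\ge2$ on $\R^m$. Let $\mathfrak p$ be the span of $P$ and of its partial derivatives of all orders, seen as an abelian Lie algebra. Put $\g_P=\R^m\ltimes\mathfrak p$, with $[v,Q]=\partial_vQ$. This algebra is stratified of step $d+1$: we have $V_1=\R^m\oplus\R P$, and $V_{j+1}$ is spanned by the derivatives of $P$ of order $j\ge1$. We claim that
\begin{quote}
\emph{$\g_P$ is semigenerated if and only if $P$ is harmonic for some scalar product on $\R^m$.}
\end{quote}

Assume that $P$ is harmonic, and let $W$ be a horizontal half-space with boundary $H$ and edge $\e$. We check the hypotheses of Lemma~\ref{lem:generate}.

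Suppose first that $H=\R^m$. Then $[H,V_2]=V_3$, and we may take $X=\pm P$. For an orthonormal basis $(e_i)$ we have $\sum_i\ad_{e_i}^2X=0$, so $V_2\subseteq\e$ by Proposition~\ref{prop:key}.

If $H\ne\R^m$, choose an orthonormal basis such that $e_2,\dots,e_m\in H$ and $X=e_1\in W\setminus H$. Then $Y=P+ce_1\in H$ for some $c\in\R$. For $i\ge2$, the vectors $\partial_iP=[e_i,Y]$ and $\partial_i^2P=[e_i,\partial_iP]$ lie in $\e$. Since $\partial_1^2P=-\sum_{i\ge2}\partial_i^2P$, we get $[H,V_2]=V_3$ and $\ad_Y^2X=-c\,\partial_1^2P\in\e$. By Proposition~\ref{prop:key}, $\partial_1P=-[Y,X]\in\e$, so again $V_2\subseteq\e$.

Conversely, assume that $P$ is harmonic for no scalar product. Then the kernel of the map $\operatorname{Sym}^2\R^m\to V_3$, $vw\mapsto\partial_v\partial_wP$, misses the open cone of positive definite elements. By separation, there is $\psi\in V_3^*$ such that $q(v,w)=\psi(\partial_v\partial_wP)$ is positive semidefinite and nonzero. Take $H=\R^m$, $X=P$ and $K=\ker q$. Then $\psi$ vanishes on $[V_1,J(H,K)]$, while $\psi(\ad_v^2X)>0$ for $v\in H\setminus K$. So $\g_P$ is not of type $(\Delta)$, and the claim follows from Theorem~\ref{thm:Delta}.

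In particular, $P=\operatorname{Re}(x_1+\sqrt{-1}\,x_2)^d$, with $d\ge3$, gives a semigenerated algebra of rank 3 and step $d+1$. Its center is one-dimensional, so it is not a nontrivial product. It is not of type $(\Diamond)$ either. Indeed, the subalgebra $\h=\R^2$ meets $V_3$ trivially, so a basis as in \eqref{eq:diamond} would satisfy $\ad_{X_i}^2P=0$ for all $i$. But $\ad_{v+cP}^2P=\partial_v^2P\ne0$ whenever $v\ne0$.
\end{example}

\begin{example}\label{ex:chain}
This example is a standard quadratic obstruction from control theory, see \cite{BP} and the references there. Let $k\ge2$. On $\R^{k+2}$, with coordinates $(x_0,\dots,x_k,z)$, consider
\[
E_1=\partial_{x_1},\qquad X=\partial_{x_0}+x_1\partial_{x_2}+\dots+x_{k-1}\partial_{x_k}+\tfrac12x_k^2\,\partial_z .
\]
Setting $E_{j+1}=[E_j,X]$, we find
\[
E_j=\partial_{x_j},\qquad E_{k+j}=(-1)^{j-1}x_{k+1-j}\,\partial_z\qquad(1\le j\le k),
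\]
and $[E_{2k},X]=0$. The bracket $[E_i,E_j]$ equals $\pm\partial_z$ if $i+j=2k+1$, and it is zero otherwise. So $X$ and $E_1$ generate a stratified algebra $\g$ of step $2k+1$, with last layer $\R\partial_z$. Its group acts on $\R^{k+2}$ by the flows of these complete vector fields.

Let $W=\R_{\ge0}X+\R E_1$. No element of $\bar S_W$ decreases the coordinate $z$. Hence $\partial_z\notin\e_W$, and $W$ is not semigenerating. On the other hand, $\ad_{E_1}^2X=0$, so $V_2\subseteq\e_W$ by Proposition~\ref{prop:key}. We are thus in case (iii) of Theorem~\ref{thm:edge}.

In the quotient $\g/\R\partial_z$, which has step $2k$, we have $\ad_{E_j}^2X=0$ for all $j$. By Proposition~\ref{prop:key} and induction on $j$, every $E_j$ is in the edge. So the image of $W$ in this quotient is semigenerating.
\end{example}

\section{Engel-type quotients}\label{sec:Engel}

We first compute the second layer of the edge of $W_n$. Then we give two constructions of Engel-type quotients, one for each hypothesis of Lemma~\ref{lem:generate} that may fail. The three theorems will follow quickly.

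\subsection{Properties and constructions}

From Definition~\ref{def:Engel} we read that
\begin{equation}\label{eq:square}
\ad_U^2\sX=(b_1^2+\dots+b_n^2)\,\sZ\qquad\text{for }U=a\sX+\sum_ib_i\sY_i .
\end{equation}
The fact that $W_n$ is not semigenerating is proved in \cite[Section 5]{LM}. The same model gives a little more.

\begin{lemma}\label{lem:model}
In $\En^n$ we have $\e_{W_n}\cap V_2=\{0\}$.
\end{lemma}

\begin{proof}
On $\R\times\R^n\times\R^n\times\R$, with coordinates $(x,y,v,z)$, the vector fields
\[
\sY_i=\partial_{y_i},\qquad\sX=\partial_x+\sum_iy_i\partial_{v_i}+\tfrac12|y|^2\partial_z,\qquad\sT_i=\partial_{v_i}+y_i\partial_z,\qquad\sZ=\partial_z
\]
satisfy the relations of $\En^n$. They are complete, so the group of $\En^n$ acts on the right, with $\exp(U)$ acting as the time-one flow of $U$.

Along a concatenation of flow lines of elements of $W_n$ we have
\[
\dot x=a,\qquad\dot v=ay,\qquad\dot z=\tfrac12a|y|^2,
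\]
where $a$ is a nonnegative function of time. If the curve starts at the origin, the Cauchy--Schwarz inequality gives $|v|^2\le2xz$ at its endpoint. By continuity, this inequality holds at $0\cdot g$ for every $g\in\bar S_{W_n}$. For $c\in\R^n$ we have $0\cdot\exp(\sum_ic_i\sT_i)=(0,0,c,0)$, and this point satisfies the inequality only if $c=0$.
\end{proof}

\begin{lemma}\label{lem:alternative}
Let $H$ be a hyperplane of $V_1$, let $X\in V_1\setminus H$, let $K\subsetneq H$ be a subspace, and put $n=\dim(H/K)$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item whenever $Y_1,\dots,Y_r\in H$ satisfy \eqref{eq:Delta}, they all belong to $K$;
\item there is a Carnot quotient map $\pi\colon\g\to\En^n$ with $\pi(H)=\partial W_n$ and $\ker\pi\cap V_1=K$.
\end{enumerate}
In this case $\pi$ can be chosen so that $\pi(X)\in\sX+\partial W_n$ and $\ker\pi\cap V_2=J(H,K)$.
\end{lemma}

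\begin{proof}
Write $J=J(H,K)$ and $R=[V_1,J]$.

Assume (b). As $\partial W_n$ is abelian, $\pi$ vanishes on $J$, hence on $R$. By surjectivity, $\pi(X)\in c\sX+\partial W_n$ for some $c\ne0$. If $Y_1,\dots,Y_r\in H$ satisfy \eqref{eq:Delta}, then applying $\pi$ and \eqref{eq:square} we get $c\sum_i|\pi(Y_i)|^2=0$, where the norm makes $\sY_1,\dots,\sY_n$ orthonormal. So every $Y_i$ is in $K$.

Assume (a). Choose a complement $H'$ of $K$ in $H$ and a norm on $H'$. Let $\Sigma\subseteq V_3$ be the convex hull of the compact set
\[
\{\ad_Y^2X:Y\in H',\ |Y|=1\}.
\]
Then $\Sigma$ is compact and convex. Each of its points has the form $\sum_i\ad_{Y_i}^2X$ with $Y_i\in H'$ not all zero, so $\Sigma\cap R=\emptyset$ by (a). Separating the image of $\Sigma$ from the origin in $V_3/R$, we find $\psi\in V_3^*$ with
\[
\psi=0\ \text{ on }R,\qquad\psi>0\ \text{ on }\Sigma .
\]
Consider on $H'$ the bilinear form $q(Y,Y')=\psi([Y,[Y',X]])$. By the Jacobi identity,
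\[
[Y,[Y',X]]-[Y',[Y,X]]=[[Y,Y'],X]\in R ,
\]
so $q$ is symmetric. It is positive definite by the choice of $\psi$. Let $Y_1,\dots,Y_n$ be a $q$-orthonormal basis of $H'$, and set
\[
c_i=\psi([X,[Y_i,X]]),\qquad X'=X-\sum_ic_iY_i,\qquad T_j=[Y_j,X'] .
\]
Since $T_j-[Y_j,X]\in[H,H]\subseteq J$ and $\psi$ vanishes on $[V_1,J]$, we obtain
\begin{equation}\label{eq:relations}
\psi([Y_i,T_j])=\delta_{ij},\qquad\psi([X',T_j])=c_j-\sum_ic_i\delta_{ij}=0 .
\end{equation}

Now define
\[
\mathfrak i=K\oplus J\oplus\ker\psi\oplus\g^{(4)} .
\]
We have $[V_1,K]\subseteq J$ and $[V_1,J]\subseteq\ker\psi$. Thus $[V_1,\mathfrak i]\subseteq\mathfrak i$, and $\mathfrak i$ is a homogeneous ideal because $V_1$ generates $\g$.

The classes of $X',Y_1,\dots,Y_n$ form a basis of the first layer of $\g/\mathfrak i$. The classes of $T_1,\dots,T_n$ span the second layer, by \eqref{eq:V2}. They are linearly independent by \eqref{eq:relations}, since the functionals $\psi([Y_i,\cdot\,])$ vanish on $J$. The third and last layer is spanned by the class of a vector $Z\in V_3$ with $\psi(Z)=1$. Modulo $\mathfrak i$ we have
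\[
[Y_i,Y_j]=0,\qquad[Y_i,X']=T_i,\qquad[Y_i,T_j]=\delta_{ij}Z,\qquad[X',T_j]=0 .
\]
The remaining brackets of basis vectors lie in $\g^{(4)}$. Hence $\g/\mathfrak i\cong\En^n$, with $X'\mapsto\sX$ and $Y_i\mapsto\sY_i$, and the quotient map has all the stated properties.
\end{proof}

\begin{lemma}\label{lem:third}
Let $H$ be a hyperplane of $V_1$ with $[H,V_2]\ne V_3$. Then there is a Carnot quotient map $\pi\colon\g\to\En^1$ with $\pi(H)=\R\sX$.
\end{lemma}

\begin{proof}
Fix $X\in V_1\setminus H$ and a nonzero $\psi\in V_3^*$ that vanishes on $[H,V_2]$. The Jacobi identity gives $[X,[H,H]]\subseteq[H,V_2]$. Together with \eqref{eq:V2}, this yields
\[
V_3=[H,V_2]+\ad_X^2(H).
\]
So the functional $\ell=\psi\circ\ad_X^2$ is nonzero on $H$. Let $K\subseteq H$ be its kernel, pick $Y\in H$ with $\ell(Y)=1$, and put $J=J(H,K)=[H,H]+[X,K]$. Then
\[
[V_1,J]\subseteq[H,V_2]+\ad_X^2(K)\subseteq\ker\psi .
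\]
As in the previous proof, $\mathfrak i=K\oplus J\oplus\ker\psi\oplus\g^{(4)}$ is a homogeneous ideal.

Let $T=[X,Y]$ and $Z=[X,T]$. We have $\psi(Z)=1$, so $T\notin J$, and $V_2=J\oplus\R T$. Hence the classes of $X,Y,T,Z$ form a basis of $\g/\mathfrak i$. Moreover, $[Y,T]\in[H,V_2]\subseteq\mathfrak i$. Therefore $X\mapsto\sY_1$, $Y\mapsto\sX$, $T\mapsto\sT_1$, $Z\mapsto\sZ$ defines an isomorphism from $\g/\mathfrak i$ to $\En^1$.
\end{proof}

\begin{remark}
Once Theorem~\ref{thm:main} is proved, the second family of vectors in \eqref{eq:diamond} can be dropped from the criterion \cite[Theorem 1.5]{LM}. Indeed, the first family already excludes a Carnot quotient map $\pi\colon\g\to\En^n$. To see this, take $\h=\Lie(V_1\cap\pi^{-1}(\partial W_n))$, so that $\pi(\h)=\partial W_n$. If all $\ad_{X_i}^2X_j$ lie in $\h$, then $\pi$ annihilates them, and so $\ad_{\pi(X_i)}^2\sX=0$ for all $i$. By \eqref{eq:square}, all $\pi(X_i)$ lie in $\R\sX$, which contradicts surjectivity.
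\end{remark}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:Delta} and \ref{thm:edge}}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $H=\partial W$, fix $X\in W\setminus H$, and let $K$ be as in Corollary~\ref{cor:K}. By part (1) of that corollary, $\e_W\cap V_2=J(H,K)$ and $n=\dim(H/K)$.

(i) If $n\ge1$, then $K\ne H$, and Corollary~\ref{cor:K}(2) is condition (a) of Lemma~\ref{lem:alternative}. We obtain a Carnot quotient map $\pi\colon\g\to\En^n$ with $\pi(H)=\partial W_n$, $\pi(X)\in\sX+\partial W_n$ and $\ker\pi\cap V_2=\e_W\cap V_2$. Since $W=\R_{\ge0}X+H$, we have $\pi(W)=W_n$.

(ii) Let $\pi\colon\g\to\En^m$ be a Carnot quotient map with $\pi(W)=W_m$. By Lemma~\ref{lem:wedge}(5) and Lemma~\ref{lem:model}, $\pi$ vanishes on $\e_W\cap V_2$. Hence $m=\dim\pi(V_2)\le n$.

(iii) If $n=0$, then $V_2\subseteq\e_W$. If $W$ is not semigenerating, Lemma~\ref{lem:generate} shows that $[H,V_2]\ne V_3$. Lemma~\ref{lem:third} then provides the map.
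\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Delta}, assuming Theorem~\ref{thm:main}]
If $\g$ is not of type $(\Delta)$, then condition (a) of Lemma~\ref{lem:alternative} holds for some $H$, $X$ and $K$, so $\g$ has an Engel-type quotient. Conversely, suppose that $\g$ has an Engel-type quotient, and take a Carnot quotient map $\pi\colon\g\to\En^n$ by Remark~\ref{rmk:graded}. Condition (b) of Lemma~\ref{lem:alternative} holds for $H=V_1\cap\pi^{-1}(\partial W_n)$ and $K=V_1\cap\ker\pi$, so $\g$ is not of type $(\Delta)$. By Theorem~\ref{thm:main}, statements (a) and (b) are equivalent.

Every homomorphism $\g\to\En^n$ vanishes on $\g^{(4)}$, because $\En^n$ has step 3. So $\g$ and $\g/\g^{(4)}$ have the same Engel-type quotients. By Theorem~\ref{thm:main}, statements (a) and (c) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\En^m$ is a quotient of $\g$. By Remark~\ref{rmk:graded}, there is a Carnot quotient map $\pi\colon\g\to\En^m$. The set $W=V_1\cap\pi^{-1}(W_m)$ is a horizontal half-space with $\pi(W)=W_m$. By Theorem~\ref{thm:edge}(ii), the codimension of $\e_W\cap V_2$ in $V_2$ is at least $m\ge1$. So $W$ is not semigenerating.

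Conversely, suppose that $\g$ has a horizontal half-space $W$ that is not semigenerating. If $V_2\not\subseteq\e_W$, Theorem~\ref{thm:edge}(i) gives an Engel-type quotient of $\g$. If $V_2\subseteq\e_W$, Theorem~\ref{thm:edge}(iii) gives one.
\end{proof}

\end{document}
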